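\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Virtual fermions, Yang-Mills fields and paramagnetism}\\[8mm]
{\bf Abstract}
\end{center}

\noindent
The Dirac equation on $\R\times T^*\R^3$, coupled to the quantum connection $A_\hbar$, has oscillator-type bound states of width $w$. Popov found them with all other gauge fields turned off. We turn on an arbitrary smooth static $\mathrm U(N)$ magnetic field, with no condition on its symmetry, strength or growth. The bound states remain complete, and both their Gaussian localization and their limit $w\to\infty$ obey estimates independent of the field. Our main result is that the explicitly known spectrum is extremal. For every field and every $\tau>0$ the energies satisfy $\sum_n\exp(-\tau(E_n^2-m^2))\ge N\coth^3(\tau/w^2)$, with equality only for pure gauge. We also prove the paramagnetic inequality of Hogreve, Schrader and Seiler, which is false for general potentials, for all harmonic potentials and all smooth gauge fields in any dimension. For compactly supported field strength we obtain it at zero potential as well.

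\tableofcontents

\section{Introduction}

\noindent The subject of this paper is the action of ordinary gauge fields on fermions bound by the quantum connection $A_\hbar$. In \cite{P1} Popov lifted the Dirac equation to $\R^{6,1}\subset T^*\R^{3,1}$ and coupled it to $A_\hbar$. He obtained an equation of Dirac oscillator type (cf. \cite{MS}) and interpreted its normalizable solutions as virtual particles. Further explicit solutions, including covariant and supersymmetric versions, were given in \cite{P2,P3,P4}. These solutions rely on oscillator algebra, which a general colour field destroys. The same spatial operator has been coupled to Yang-Mills fields in noncommutative geometry, where its heat trace was computed asymptotically \cite{Wul}.

We will couple the equation of \cite{P1} to any smooth $\mathrm U(N)$ connection $\CA$ on $\R^3$, with curvature $\CF$. First we show, by standard methods, that discreteness, localization and the free limit all survive. Then we prove that the energies $E_n$, of both signs and counted with multiplicity, satisfy
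\begin{equation}\label{main}
\sum_n e^{-\tau(E_n^2-m^2)}\ \ge\ N\coth^3\frac{\tau}{w^2}\qquad\mbox{for all }\tau>0\ ,
\end{equation}
and that equality for a single $\tau$ forces $\CF=0$. The right side is the value of the sum at $\CA=0$. Field-independent upper bounds on Dirac eigenvalues go back to Vafa and Witten \cite{VW}, and we share their idea of using an index. The bound \eqref{main} is exact at every scale and identifies the extremal field.

The method also applies to an older problem. The paramagnetic conjecture, which originates in \cite{HSS}, says that a magnetic field can only increase the partition function of the Pauli operator with a potential $V$. Its ground state version holds for constant fields, by a theorem of Lieb, and for some other special fields (see \cite{ASe} and the review \cite{E2}). It also holds in several asymptotic regimes \cite{E1}, but it is false in general \cite{AS,E1}. For $V=0$ in two and three dimensions, a version integrated over $\tau$ is known as a bound on the fermion determinant (see e.g. \cite{Fry}). We will prove the inequality for each $\tau$, for any non-Abelian field and any harmonic $V$, and deduce the case $V=0$. To our knowledge, these statements and \eqref{main} are new.

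\section{Dirac equation on phase space with gauge fields}

\noindent{\bf\large 2.1. Hamiltonian}

We work in $d$ space dimensions and allow different widths $w_a$. Put
\begin{equation}
\omega_a=w_a^{-2}\ ,\quad \Omega=\sum_a\omega_a\ ,\quad V=\sum_a\omega_a^2(x^a)^2\ ,\quad
\nabla_a=\partial_a+\CA_a\ ,\quad \CF_{ab}=[\nabla_a,\nabla_b]\ ,
\end{equation}
where $\CA_a\in C^\infty(\R^d,\mathrm u(N))$ is arbitrary. On spinors independent of momenta, the covariant derivatives along momenta act as $\mp\im\omega_ax^a$ for quantum charge $\pm1$. Equation (10.14) of \cite{P1}, with $\partial_a$ replaced by $\nabla_a$, is the case $d=3$ of
\begin{equation}\label{dirac}
\Bigl(\Gamma^0\partial_t+\sum_a\bigl(\Gamma^a\nabla_a\mp\im\omega_ax^a\,\Gamma^{a+d}\bigr)-m\Bigr)\Psi=0\ .
\end{equation}
The gamma matrices are anticommuting unitary matrices on $S=\C^{2^d}$, with $(\Gamma^0)^2=-1$ and all other squares equal to $1$.

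The matrices $\alpha_a=-\Gamma^0\Gamma^a$ and $\beta_a=\pm\Gamma^0\Gamma^{a+d}$ are $2d$ anticommuting Hermitian involutions. We introduce
\begin{equation}
K_a=\im\alpha_a\beta_a\quad\mbox{(no sum)}\qquad\mbox{and}\qquad\chi=K_1\cdots K_d\ .
\end{equation}
The $K_a$ are commuting Hermitian involutions, and
\begin{equation}\label{flip}
\beta_aK_a\beta_a=-K_a\ ,\qquad\beta_aK_b\beta_a=K_b\ \ (b\ne a)\ ,\qquad\beta_a\chi\beta_a=-\chi\ .
\end{equation}
Both $\chi$ and $-\im\Gamma^0$ anticommute with all $\alpha_a,\beta_a$. Hence they agree up to a sign, which we absorb in $m\in\R$. Then \eqref{dirac} reads $\im\partial_t\Psi=H\Psi$ on $\CH=L^2(\R^d,\C^N)\otimes S$, with
\begin{equation}
H=D+m\chi\ ,\qquad D=T+X\ ,\qquad T=-\im\sum_a\alpha_a\nabla_a\ ,\qquad X=\sum_a\omega_ax^a\beta_a\ .
\end{equation}
We write $\CH_\pm$ for the subspaces $\chi=\pm1$ and $\Tr_\pm$ for the traces over them.

\bigskip
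\noindent{\bf\large 2.2. Pauli operator}

Since $X^2=V$, $\{T,X\}=-\sum_a\omega_aK_a$ and $\{D,\chi\}=0$, we have
\begin{equation}\label{square}
H^2=D^2+m^2\ ,\qquad D^2=P-\sum_a\omega_aK_a\ ,
\end{equation}
\begin{equation}\label{pauli}
P:=T^2+V=-\sum_a\nabla_a^2-\sum_{a<b}\alpha_a\alpha_b\CF_{ab}+V\ .
\end{equation}
The operator $P$ is a direct sum of $2^{\lceil d/2\rceil}$ copies of the Pauli operator with potential $V$. For $d=3$ these are four copies of $-(\sigma_a\nabla_a)^2+V$. Note that $P$ commutes with every $\beta_a$, whatever the gauge field is. Together with \eqref{flip}, this is the symmetry on which our trace inequalities rest.

\bigskip
\noindent{\bf\large 2.3. Flat connections}

If $\CF=0$, then $\CA$ is pure gauge and we may take $\CA=0$. Then $D^2=\sum_a\omega_a(2\hat n_a+1-K_a)$, where the $\hat n_a$ are oscillator number operators. Hence $E^2=m^2+2\sum_a\omega_an_a$ with integers $n_a\ge0$. The levels with all $n_a\ge1$ are those of formula (10.21) in \cite{P1}. The kernel of $D$ has dimension $N$ and lies in $\CH_+$. Summing geometric series, we obtain
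\begin{equation}\label{flat}
\Tr e^{-\tau D^2}=N\prod_a\coth\mu_a\ ,\qquad\Tr e^{-\tau P}=\frac N{\prod_a\sinh\mu_a}\qquad\mbox{for }\CF=0\ .
\end{equation}
Here and below $\mu_a:=\tau\omega_a$.

\section{Bound states in an arbitrary field}

\noindent{\bf\large 3.1. Discrete spectrum}

Let $0\le\eta_L\le1$ be a smooth function equal to $1$ for $|x|\le L$ and to $0$ for $|x|\ge2L$, with $|\dd\eta_L|\le2/L$. If $\psi\in\CH$ solves $D\psi=\pm\im\psi$ weakly, it is smooth by ellipticity, and
\[
\|\eta_L\psi\|\le\|(D\mp\im)\eta_L\psi\|\le2\|\psi\|/L\ .
\]
So $\psi=0$, and $D$ is essentially self-adjoint on $C_c^\infty$. The same argument applies to $T$. From \eqref{square} we get, on the domain of $D$,
\begin{equation}\label{coercive}
\|T\psi\|^2+\|V^{1/2}\psi\|^2\le\|D\psi\|^2+\Omega\|\psi\|^2\ .
\end{equation}
We define $P$ by \eqref{square}. It is the Friedrichs extension of \eqref{pauli}, so it still commutes with the $\beta_a$.

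A set bounded in the graph norm of $D$ is bounded in $H^1_{\rm loc}$ by ellipticity, and it has uniformly small tails by \eqref{coercive}. By Rellich's theorem it is precompact in $\CH$. Thus, {\it for every $\CA$ the operator $H$ has compact resolvent, and its bound states form an orthonormal basis of $\CH$.}

By \eqref{coercive} and the Kato-Rellich theorem, this conclusion persists if one adds to $H$ a Hermitian electric or Higgs term bounded pointwise by $\kappa V^{1/2}+\mathrm{const}$ with $\kappa<1$. We do not include such terms below.

\bigskip
\noindent{\bf\large 3.2. Index}

Let $n_\pm=\dim(\ker D\cap\CH_\pm)$. Then
\begin{equation}\label{index}
n_+-n_-=N\ .
\end{equation}
This is an index formula of Callias type \cite{Cal}. We give a proof because $\CA$ is unrestricted at infinity.

Let $D_s$ correspond to the connection $s\CA$, $0\le s\le1$, and let $R_s=(D_s-\im)^{-1}$. By \eqref{coercive}, the norms of $(1-\eta_L)R_s$ and $R_s(1-\eta_L)$ are at most $C/L$, uniformly in $s$. Moreover,
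\[
\eta_LR_s-R_{s'}\eta_L=-\im R_{s'}\sum_a\alpha_a\bigl(\partial_a\eta_L+(s'-s)\eta_L\CA_a\bigr)R_s\ .
\]
Letting first $s'\to s$ and then $L\to\infty$, we see that $R_s$ is norm continuous. So the spectral projection of $D_s$ on $[-\Lambda,\Lambda]$ is norm continuous near any $s$ for which $\pm\Lambda$ are not eigenvalues. Its ranks on $\CH_+$ and $\CH_-$ are therefore locally constant. Their difference is $n_+-n_-$, because $D$ pairs the nonzero eigenvalues of $D^2$ on $\CH_+$ and $\CH_-$. At $s=0$ the difference is $N$, which proves \eqref{index}.

Thus, {\it at least $N$ bound states have energy exactly $m$ in every field.} The same pairing gives
\begin{equation}\label{MS}
Z_+-Z_-=N\qquad\mbox{for}\qquad Z_\pm:=\Tr_\pm e^{-\tau D^2}\ ,
\end{equation}
whenever these traces are finite.

\bigskip
\noindent{\bf\large 3.3. Gaussian localization}

Put $h=\sum_a\omega_a(x^a)^2$. {\it If $H\psi=E\psi$, $\|\psi\|=1$ and $0<\theta<1$, then for every $\CA$}
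\begin{equation}\label{gauss}
\int e^{\theta h}|\psi|^2\,\dd^dx\le2\exp\frac{2\theta\Lambda}{(1-\theta^2)\,\omega_{\min}}\ ,\qquad\Lambda:=E^2-m^2+\Omega\ .
\end{equation}
For $\theta=1$ the integral diverges already at $\CA=0$.

We use Agmon's method \cite{Ag}. For a bounded real Lipschitz function $f$, the Leibniz rule gives
\[
\|D(f\psi)\|^2-\bigl\||\dd f|\psi\bigr\|^2=\mathrm{Re}\,\langle D(f^2\psi),D\psi\rangle=(E^2-m^2)\|f\psi\|^2\ .
\]
Take $f^2=\exp(\theta\min(h,n))$, so that $|\dd f|^2\le\theta^2Vf^2$. Then \eqref{coercive} yields
\[
\int\bigl((1-\theta^2)V-\Lambda\bigr)f^2|\psi|^2\,\dd^dx\le0\ .
\]
The bracket is at least $-\Lambda$ on the set $B=\{(1-\theta^2)V\le2\Lambda\}$ and at least $\Lambda$ outside it. Hence $\|f\psi\|^2\le2\sup_Bf^2$. Using $h\le V/\omega_{\min}$ and letting $n\to\infty$, we obtain \eqref{gauss}.

\bigskip
\noindent{\bf\large 3.4. Infinite width}

Let $H_\infty=T+m\chi$ be the Hamiltonian without $A_\hbar$. {\it For every $\CA$ and every $\psi\in\CH$ with $|x|\psi\in\CH$,}
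\begin{equation}\label{free}
\bigl\|e^{-\im tH}\psi-e^{-\im tH_\infty}\psi\bigr\|\le\omega_{\max}\Bigl(|t|\,\bigl\||x|\psi\bigr\|+\tfrac12t^2\|\psi\|\Bigr)\ .
\end{equation}
Indeed, the commutator of $H_\infty$ with $\min(|x|,n)$ has norm at most $1$. So $\psi_s=e^{-\im sH_\infty}\psi$ satisfies $\||x|\psi_s\|\le\||x|\psi\|+|s|\|\psi\|$. By Duhamel's formula, the left side of \eqref{free} is at most $|\int_0^t\|X\psi_s\|\,\dd s|$, which gives the claim. Thus, every such wave packet is approximated by a superposition of bound states with error $O(w_{\min}^{-2})$ on bounded time intervals.

\section{Paramagnetism of the Pauli operator}

\noindent{\bf\large 4.1. Harmonic potential}

We will show that, {\it for all $d$, $\CA$, $\omega_a>0$ and $\tau>0$,}
\begin{equation}\label{para}
\Tr e^{-\tau P}\ \ge\ \frac N{\prod_a\sinh\mu_a}\ ,
\end{equation}
{\it with equality if and only if $\CF=0$.} By \eqref{flat}, this is the paramagnetic inequality for the potential $V$.

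Since $P-D^2$ is bounded, the heat traces of $P$ and $D^2$ are finite or infinite together. If they are infinite, there is nothing to prove here or in Section 5. So we assume that $\rho=e^{-\tau P}$ has finite trace.

By \eqref{square} we have $-\tau D^2=-\tau P+\sum_a\mu_aK_a$. The Dyson expansion of \eqref{MS} is
\begin{equation}\label{dyson}
N=\sum_{n\ge0}\ \sum_{a_1,\dots,a_n}\mu_{a_1}\cdots\mu_{a_n}\int_{\Delta_n}\Tr\bigl(\chi\,\rho^{s_0}K_{a_1}\rho^{s_1}\cdots K_{a_n}\rho^{s_n}\bigr)\,\dd s\ ,
\end{equation}
where the simplex $\Delta_n=\{s_j\ge0,\ \sum s_j=1\}$ has volume $1/n!$. By H\"older's inequality for Schatten norms with exponents $1/s_j$, each product in \eqref{dyson} has trace norm at most $\Tr\rho$. This estimate, familiar from \cite{JLO}, also justifies the expansion.

Now conjugate a product in \eqref{dyson} by $\beta_a$. The trace is unchanged. On the other hand, $\beta_a$ commutes with $\rho$, so by \eqref{flip} the product is multiplied by $(-1)^{1+n_a}$, where $n_a$ is the number of factors $K_a$. Hence only words in which every $n_a$ is odd contribute. There are $n!/\prod_an_a!$ words with given $n_1,\dots,n_d$, and therefore
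\begin{equation}
N\le\Tr\rho\sum_{n_1,\dots,n_d\ \rm odd}\ \prod_a\frac{\mu_a^{n_a}}{n_a!}=\Tr\rho\ \prod_a\sinh\mu_a\ .
\end{equation}
This is \eqref{para}.

\bigskip
\noindent{\bf\large 4.2. Equality}

The integrands in \eqref{dyson} are continuous on the closed simplices. To see this near a given point, choose an $s_j$ which is positive there and truncate $\rho^{s_j}$ to finite rank. The error is uniformly small by H\"older's inequality, and the other factors are strongly continuous.

If equality holds in \eqref{para}, the integrand of every word with all $n_a$ odd is therefore identically $\Tr\rho$. Take a word which contains each letter once and starts with $K_a$, and put $s_0=s_1=\frac12$. Its remaining letters multiply to $K_a\chi$, so
\[
\Tr\rho=\Tr\bigl(\rho^{1/2}K_a\rho^{1/2}K_a\bigr)=\Tr\rho-\tfrac12\bigl\|[K_a,\rho^{1/2}]\bigr\|_2^2\ .
\]
Hence $K_a$ commutes with $P$. But \eqref{pauli} gives $K_aPK_a-P=2\sum_{b\ne a}\alpha_a\alpha_b\CF_{ab}$, and the matrices $\alpha_a\alpha_b$ in this sum are linearly independent. Thus $\CF=0$. The converse is \eqref{flat}.

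\bigskip
\noindent{\bf\large 4.3. Zero potential}

{\it If $\CF$ has compact support, then for every $\tau>0$}
\begin{equation}\label{zero}
\int\Bigl(\tr e^{-\tau T^2}(x,x)-\frac{2^dN}{(4\pi\tau)^{d/2}}\Bigr)\dd^dx\ \ge\ 0\ .
\end{equation}
To derive this we use the covariant Feynman-Kac formula (see e.g. \cite{Gu}). For bounded $\CF$ and $\omega_a\ge0$ it gives
\begin{equation}\label{FK}
e^{-\tau P}(x,x)=(4\pi\tau)^{-d/2}\,\mathbb E_x\Bigl[e^{-\int_0^\tau V(\gamma_s)\dd s}\,\mathcal M(\gamma)\Bigr]\ .
\end{equation}
Here $\gamma$ is a Brownian loop at $x$, and $\mathcal M$ is the parallel transport along $\gamma$ combined with the ordered exponential of the curvature term in \eqref{pauli}. The matrix $\mathcal M$ does not depend on $V$ and is uniformly bounded. In particular, the heat traces of $P$ and $D^2$ are finite when $\CF$ is bounded and all $\omega_a>0$.

By \eqref{FK}, inequality \eqref{para} says that
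\[
\int\mathbb E_x\Bigl[e^{-\int_0^\tau V(\gamma_s)\dd s}\,\tr(\mathcal M-1)\Bigr]\dd^dx\ge0\ .
\]
We have $\mathcal M=1$ if $\gamma$ stays in a ball on which $\CF=0$. The probability that it leaves the largest such ball around $x$ has Gaussian decay in $|x|$. So we may let all $\omega_a\to0$ by dominated convergence, and we obtain \eqref{zero}.

\section{Paramagnetism of virtual fermions}

The energies of \eqref{dirac} are governed by $D^2$, and \eqref{para} does not give the sharp bound for this operator. By \eqref{MS}, what we need is a sharp lower bound on $Z_-/Z_+$. We will obtain it from a matrix inequality.

\bigskip
\noindent{\bf\large 5.1. Trace exponentials}

We use three facts about matrices. Let $M$ and $B$ be Hermitian. First, Stahl's theorem \cite[Theorems 1 and 2]{St} states, after a shift of $B$, that
\begin{equation}\label{stahl}
\Tr e^{M+zB}=\int e^{zv}\,\dd\nu(v)\ ,\qquad z\in\C\ ,
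\end{equation}
for a positive measure $\nu$ supported between the extreme eigenvalues of $B$. Second, Lieb's theorem \cite[Theorem 6]{Li} states that $Y\mapsto\Tr e^{M+\log Y}$ is concave on positive definite matrices. Third, the Lie product formula and H\"older's inequality give
\begin{equation}\label{abs}
\|e^{M+\im B}\|_1\le\Tr e^M\ .
\end{equation}

To apply matrix inequalities to $P$, choose increasing finite-dimensional spaces $U_n\subset C_c^\infty(\R^d,\C^N)$ such that $\bigcup_nU_n\otimes S$ is a form core for $P$. The compression $P_n$ of $P$ to $U_n\otimes S$ commutes with $\chi$ and with the $\beta_a$. For a Hermitian matrix $B$ on $S$ commuting with $\chi$, the min-max principle and monotone convergence give
\begin{equation}\label{limit}
\Tr_\pm e^{-\tau P_n+B}\ \longrightarrow\ \Tr_\pm e^{-\tau P+B}\ .
\end{equation}
So non-strict inequalities between finitely many such traces pass from $P_n$ to $P$.

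\bigskip
\noindent{\bf\large 5.2. Three projections}

Let $Q_1,Q_2,Q_3$ be mutually orthogonal Hermitian projections in a finite-dimensional space, not necessarily summing to $1$. For $y_1,y_2,y_3>0$ put
\begin{equation}\label{G}
G=\sum_{\pi\in S_3}\Tr\exp\Bigl(M+\sum_j\log y_{\pi(j)}\,Q_j\Bigr)\ .
\end{equation}
We claim that, {\it for fixed $e_1=y_1+y_2+y_3$ and $e_3=y_1y_2y_3$, the quantity $G$ is a nondecreasing function of $\zeta=y_1y_2+y_1y_3+y_2y_3$.} We will show that $G(\zeta)$ has nonnegative imaginary part in the upper half-plane. For scalar functions such as the entropy, this route to monotonicity in symmetric polynomials is due to Jozsa and Mitchison \cite{JM} and \v Silhav\'y (see the discussion in \cite{Sra}). In our case the sign on the cut will come from \eqref{stahl}.

For complex $\zeta$, let $y_j$ be the roots of $y^3-e_1y^2+\zeta y-e_3$. No root vanishes, and $y=-\xi<0$ is a root exactly when
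\begin{equation}
\zeta=-k(\xi)\ ,\qquad k(\xi):=\xi^2+e_1\xi+e_3/\xi\ .
\end{equation}
The function $k$ is strictly convex on $(0,\infty)$, tends to infinity at both ends, and has a minimum value $c>0$. So on $\C\setminus(-\infty,-c]$ we can define $G$ by \eqref{G} with principal logarithms. It is single-valued because it is symmetric in the roots. It is holomorphic, because it stays bounded near the finitely many points where roots collide. For real $\zeta>-c$ the set of roots is invariant under complex conjugation, so $G$ is real. Finally, $|y_j|\le C(1+|\zeta|)^{1/2}$, and \eqref{abs} gives
\begin{equation}\label{growth}
|G(\zeta)|\le C'(1+|\zeta|)^{1/2}\ .
\end{equation}

For $\zeta<-c$ there are two simple negative roots $-\xi_1,-\xi_2$, where $\xi_1>\xi_2$ and $k'(\xi_1)>0>k'(\xi_2)$. The third root $y_3=e_3/(\xi_1\xi_2)$ is positive. At a negative root we have $\dd\zeta/\dd y=k'(\xi)$. So when $\zeta$ approaches the cut from above, the logarithms of the first two roots tend to $\log\xi_1+\im\pi$ and $\log\xi_2-\im\pi$.

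Consider the two permutations which attach $y_3$ to $Q_l$, and let $i,j$ be the other two indices. Their exponents tend to
\[
M'\pm(\sigma+\im\pi)(Q_i-Q_j)\ ,\qquad\sigma=\tfrac12\log(\xi_1/\xi_2)>0\ ,
\]
where $M'=M+\frac12\log(\xi_1\xi_2)(Q_i+Q_j)+\log y_3\,Q_l$ is Hermitian. Apply \eqref{stahl} to $M'$ and $B=Q_i-Q_j$, whose eigenvalues lie in $[-1,1]$. The two terms contribute to $\mathrm{Im}\,G(\zeta+\im0)$ the amount
\begin{equation}
2\,\mathrm{Im}\int_{[-1,1]}\cosh\bigl((\sigma+\im\pi)v\bigr)\dd\nu(v)=2\int_{[-1,1]}\sinh(\sigma v)\sin(\pi v)\,\dd\nu(v)\ge0\ .
\end{equation}
Thus the harmonic function $\mathrm{Im}\,G$ has nonnegative boundary values on $\R\setminus\{-c\}$. By \eqref{growth} it is bounded near $-c$ and grows sublinearly. The Phragm\'en-Lindel\"of principle gives $\mathrm{Im}\,G\ge0$ in the upper half-plane. For $\zeta>-c$ we conclude that $G'(\zeta)=\lim_{\epsilon\downarrow0}\epsilon^{-1}\mathrm{Im}\,G(\zeta+\im\epsilon)\ge0$, as claimed.

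\bigskip
\noindent{\bf\large 5.3. Equal widths in three dimensions}

We now prove \eqref{main}. Let $d=3$ and $\mu_a=\mu=\tau/w^2$. On $\CH_+$ the triple $(K_1,K_2,K_3)$ takes four values. Let $\Pi_0,\dots,\Pi_3$ be the corresponding projections, with $\Pi_0$ belonging to $(1,1,1)$. Then $\sum_aK_a=4\Pi_0-1$ on $\CH_+$. The unitary $\beta_1\beta_2\beta_3$ exchanges $\CH_+$ and $\CH_-$, commutes with $P$ and reverses all $K_a$. Therefore
\begin{equation}\label{Zpm}
Z_\pm=\Tr_+\exp\bigl(-\tau P\pm\mu(4\Pi_0-1)\bigr)\ .
\end{equation}

For $y=(y_0,\dots,y_3)\in(0,\infty)^4$ we introduce
\begin{equation}\label{W}
W(y)=\frac1{24}\sum_{\pi\in S_4}\Tr_+\exp\Bigl(-\tau P+\sum_{j=0}^3\log y_{\pi(j)}\,\Pi_j\Bigr)\ .
\end{equation}
This function is symmetric and homogeneous of degree one. It is real analytic by the Dyson expansion, and concave by Lieb's theorem and \eqref{limit}. Consider the line
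\begin{equation}
y(u)=\tfrac14(1+3u,\,1-u,\,1-u,\,1-u)\ ,\qquad\Phi(u)=W(y(u))\ ,\qquad-\tfrac13<u<1\ .
\end{equation}
The average of all permutations of $y(u)$ is $y(0)$. So the concave function $\Phi$ has a maximum at $0$ and is nonincreasing on $[0,1)$.

The unitaries $\beta_a\beta_b$ preserve $\CH_+$, commute with $P$ and permute the $\Pi_j$ transitively. Hence on this line all $24$ terms of \eqref{W} are equal. With $r=e^{4\mu}$, formula \eqref{Zpm} becomes
\begin{equation}\label{ZPhi}
Z_\pm=\Sigma_\pm\Phi(u_\pm)\ ,\qquad u_+=\frac{r-1}{r+3}\ ,\qquad u_-=-\frac{r-1}{3r+1}\ ,
\end{equation}
\begin{equation}
\Sigma_\pm=e^{\pm3\mu}+3e^{\mp\mu}=4(\cosh^3\mu\pm\sinh^3\mu)\ .
\end{equation}
The points $u_\pm$ lie on opposite sides of the maximum, so monotonicity does not compare them. We will pass from one side to the other by leaving the line.

Let $\mathcal C$ be the compact set of positive $y$ having the same sum and product of entries as $y(u_-)$. Among the minimizers of $W$ on $\mathcal C$, choose one with the least $\sum_{i<j}y_iy_j$, and order its entries as $y_0\ge y_1\ge y_2\ge y_3$. We show that $y_1=y_3$, arguing as in the equal variable method \cite{Ci}.

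Suppose that $y_1>y_3$. For small $\epsilon>0$ the cubic
\[
(z-y_0)(z-y_1)(z-y_3)-\epsilon z
\]
is negative at $0$, positive at $\frac12(y_1+y_3)$ and negative at $y_1$. So it has three positive roots. Replace $y_0,y_1,y_3$ by these roots. The sum and the product of the triple are unchanged, and its $\zeta$ decreases by $\epsilon$. Hence we stay in $\mathcal C$ and lower $\sum_{i<j}y_iy_j$ by $\epsilon$. Grouping the terms of \eqref{W} by the projection which carries $y_2$, we write $24W$ as a sum of four functions of the form \eqref{G}. By Subsection 5.2 and \eqref{limit}, the replacement does not increase $W$. This contradicts the choice of $y$.

The minimizer is therefore $y(u_*)$ for some $u_*\in[0,1)$, and $\Phi(u_-)\ge\Phi(u_*)$. Let $p(u)$ be the product of the entries of $y(u)$. It is strictly decreasing on $[0,1)$, and
\begin{equation}
\frac{p(u_*)}{p(u_+)}=\frac{p(u_-)}{p(u_+)}=\Bigl(\frac{r(r+3)^2}{(3r+1)^2}\Bigr)^2=\Bigl(1+\frac{(r-1)^3}{(3r+1)^2}\Bigr)^2>1\ .
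\end{equation}
Hence $u_*<u_+$, and we obtain
\begin{equation}\label{chain}
\Phi(u_-)\ge\Phi(u_*)\ge\Phi(u_+)\ .
\end{equation}
By \eqref{ZPhi} this gives $Z_-/Z_+\ge\Sigma_-/\Sigma_+$. Using \eqref{MS}, we find
\begin{equation}\label{final}
\frac N{\Tr e^{-\tau D^2}}=\frac{Z_+-Z_-}{Z_++Z_-}\le\frac{\Sigma_+-\Sigma_-}{\Sigma_++\Sigma_-}=\tanh^3\mu\ .
\end{equation}

Suppose that equality holds in \eqref{final}. Then \eqref{chain} shows that the monotone function $\Phi$ is constant on $[u_*,u_+]$. By analyticity it is constant everywhere, and its value is $\Phi(0)=\frac14\Tr_+e^{-\tau P}=\frac18\Tr e^{-\tau P}$. Now \eqref{MS} and \eqref{ZPhi} give $N=\sinh^3\mu\,\Tr e^{-\tau P}$, and $\CF=0$ by Subsection 4.2. Thus, {\it inequality \eqref{main} holds for every $\CA$ and every $\tau>0$, and it is strict unless $\CF=0$.}

\bigskip
\noindent{\bf\large 5.4. Arbitrary widths and dimensions}

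{\it For all $d$, $\CA$ and $\omega_a>0$ we have}
\begin{equation}\label{aniso}
\Tr e^{-\tau D^2}\ge N\prod_a\coth\mu_a\qquad\mbox{if }\ \sinh\mu_a\le1\ \mbox{ for all }a\ .
\end{equation}
The proof uses an interpolation formula of the kind underlying Bernstein's inequality (see e.g. \cite{Bo}). Expand $\varphi(v)=\tanh\mu v$ on $[-1,1]$ as $\sum_{j\ge0}c_j\sin\kappa_jv$, with $\kappa_j=(j+\frac12)\pi$. Two integrations by parts give
\[
c_j=\frac2{\kappa_j^2}\Bigl((-1)^j\varphi'(1)-\int_0^1\varphi''(v)\sin\kappa_jv\,\dd v\Bigr)\ .
\]
If $\sinh\mu\le1$, then $\int_0^1|\varphi''|=\mu\tanh^2\mu\le\varphi'(1)$. Hence $(-1)^jc_j\ge0$ and $\sum_j|c_j|=\varphi(1)=\tanh\mu$. Multiplying the series by $\cosh\mu v$, we get
\begin{equation}\label{interp}
\sinh\mu v=\sum_j\frac{c_j}{2\im}\Bigl(\sinh\bigl((\mu+\im\kappa_j)v\bigr)-\sinh\bigl((\mu-\im\kappa_j)v\bigr)\Bigr)\ ,\qquad|v|\le1\ .
\end{equation}

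Consider $g(z)=\Tr\bigl(\chi\exp(-\tau P_n+\sum_az_aK_a)\bigr)$ for $z\in\C^d$. Expand it in powers of $P_n$, in a basis where all $K_a$ are diagonal. This writes $g$ as the Laplace transform of a finite complex measure on $[-1,1]^d$. By \eqref{flip}, $g$ is odd in each $z_a$, so it is the integral of $\prod_a\sinh z_av_a$ against this measure. Applying \eqref{interp} in each variable and then \eqref{abs}, we obtain
\[
|g(\mu_1,\dots,\mu_d)|\le\prod_a\tanh\mu_a\sup_{\mathrm{Re}\,z_a=\mu_a}|g(z)|\le\prod_a\tanh\mu_a\ \Tr e^{-\tau P_n+\sum_a\mu_aK_a}\ .
\]
By \eqref{limit} and \eqref{MS}, the left side tends to $N$ and the last trace tends to $\Tr e^{-\tau D^2}$. This proves \eqref{aniso}.

\bigskip
\noindent{\bf\large 5.5. Thermal sums}

We return to $d=3$ and equal widths. Inequality \eqref{main} can be integrated against any positive weight in $\tau$. For an inverse temperature $b>0$ we have
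\[
e^{-b|E|}=\frac b{2\sqrt\pi}\int_0^\infty e^{-b^2/4\tau}\,e^{-\tau E^2}\,\frac{\dd\tau}{\tau^{3/2}}\ .
\]
Expanding the logarithm gives the same formula for $\log(1+e^{-b|E|})$, with $e^{-b^2/4\tau}$ replaced by $\sum_{j\ge1}(-1)^{j+1}e^{-j^2b^2/4\tau}$. This alternating sum is positive, and its partial sums are dominated by its first term. Also $|E|^{-s}=\Gamma(s/2)^{-1}\int_0^\infty\tau^{s/2-1}e^{-\tau E^2}\dd\tau$. Thus, {\it each of the sums}
\begin{equation}
\sum_ne^{-b|E_n|}\ ,\qquad\sum_n\log\bigl(1+e^{-b|E_n|}\bigr)\ ,\qquad\sum_n|E_n|^{-s}\quad(m\ne0,\ s>6)
\end{equation}
{\it is minimized exactly by the flat connections.} The second sum is $-b$ times the thermal part of the free energy of the bound fermions and antifermions at zero chemical potential. So every field with $\CF\ne0$ lowers this thermal free energy, at every temperature.

One cannot replace \eqref{main} by an inequality for each level. Take $N=1$ and a constant magnetic field of strength $\mathcal B>0$. The six operators $-\im\nabla_a$, $\omega x^a$ then have constant commutators. An orthogonal transformation brings $D$ to the flat form with frequencies $\omega$ and $\omega_\pm=(\omega^2+\mathcal B^2/4)^{1/2}\pm\mathcal B/2$. So the first excited level $2\omega$ of $D^2$ splits into $2\omega_-<2\omega<2\omega_+$, and for small $\mathcal B$ some of the ordered eigenvalues rise.

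\section{Conclusions}

We have studied the phase space Dirac equation of \cite{P1} in an arbitrary smooth static Yang-Mills magnetic field. Its bound states are complete, at least $N$ of them stay at $E=m$, and the estimates \eqref{gauss} and \eqref{free} do not depend on the field. For the isotropic metric on $T^*\R^3$, the oscillator spectrum is the unique minimizer of the heat trace at every $\tau$. In particular, no field with $\CF\ne0$ has this spectrum. The gamma matrices along momenta also yield the paramagnetic inequalities \eqref{para} and \eqref{zero}. These concern the ordinary Pauli operator and do not depend on any interpretation of $A_\hbar$.

For unequal widths and for other dimensions, we have proved the sharp bound for $D^2$ only in the range \eqref{aniso}, although \eqref{para} holds without this restriction. Our trace inequalities do not cover electric or time-dependent fields, and we have not treated the equation with quantized time.

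\end{document}
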